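\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Strichartz estimates without a parametrix]
{Long range Strichartz estimates without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bouclet and Tzvetkov that, for a long
range perturbation of the Euclidean metric, the local in time Strichartz
estimates hold without loss far from the origin. The endpoint is included and
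trapping is allowed. No parametrix is constructed: dispersion is read off from
the Fourier transform of the density $|u|^2$, which we control by $L^2$
commutator bounds. The same dispersive estimate gives the bound with loss near
the origin and, together with local smoothing, the lossless bound for non
trapping metrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Let $g$ be a smooth Riemannian metric on $\R^d$, let $G=(g^{jk})$ be its inverse
matrix and let $\Delta_g$ be its Laplace-Beltrami operator. We are concerned with
the solution $u=e^{it\Delta_g}f$ of
\begin{equation*}
i\partial_tu+\Delta_gu=0,\qquad u|_{t=0}=f .
\end{equation*}
For the Euclidean metric, the Strichartz estimates (see \cite{KT}) read
\begin{equation}\label{flat}
\|u\|_{L^p([-T,T];L^q(\R^d))}\leq C\|f\|_{L^2(\R^d)},
\end{equation}
the pair $(p,q)$ being \emph{admissible}, that is
\begin{equation}\label{adm}
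\frac2p+\frac dq=\frac d2,\qquad p\geq2,\qquad (p,q)\neq(2,\infty).
\end{equation}
On a compact manifold, Burq, G\'erard and Tzvetkov \cite{BGT} proved
\eqref{flat} with a loss of $1/p$ derivatives, and showed that the loss at the
endpoint cannot be reduced on spheres. For non trapping metrics, \eqref{flat} was
obtained by Staffilani and Tataru \cite{ST} for compactly supported
perturbations, by Robbiano and Zuily \cite{RZ} for short range ones (with
$p>2$), and by Hassell, Tao and Wunsch \cite{HTW} in the asymptotically conic
case. Bouclet and Tzvetkov \cite{BT} then showed that a long range behavior at
infinity causes no loss, even if there are trapped geodesics. Our purpose is to
give an elementary proof of their result.

\begin{theorem}[\cite{BT}]\label{thm1}
Assume that, for some $\rho>0$, some $c_0\in\,]0,1]$ and all $\alpha\in\N^d$,
\begin{equation}\label{H}
|\partial^\alpha(G(x)-{\rm Id})|\leq C_\alpha\langle x\rangle^{-\rho-|\alpha|},
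\qquad c_0\leq G(x)\leq c_0^{-1}.
\end{equation}
There is $R>0$ with the following property. For all $T>0$ and all admissible
$(p,q)$, one has, with $C$ independent of $f$,
\begin{align}
\|e^{it\Delta_g}f\|_{L^p([-T,T];L^q(|x|\geq R))}&\leq C\|f\|_{L^2(\R^d)},
\label{est1}\\
\|e^{it\Delta_g}f\|_{L^p([-T,T];L^q(|x|\leq R))}&\leq C\|f\|_{H^{1/p}(\R^d)}.
\label{est2}
\end{align}
\end{theorem}

The metric is called non trapping if no geodesic stays in a compact set. The
second result of \cite{BT} comes out of our argument as well.

\begin{theorem}[\cite{BT}]\label{thm2}
If $g$ satisfies \eqref{H} and is non trapping, then \eqref{flat} holds for all
$T>0$ and all admissible $(p,q)$.
\end{theorem}

The earlier proofs of \eqref{est1} that we know all construct a long time
outgoing parametrix. In \cite{BT}, and in extensions such as \cite{Mi}, it is
that of Isozaki and Kitada. One solves eikonal and transport equations at
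infinity, composes Fourier integral operators and applies stationary phase; the
proof in \cite{BT} also develops a functional calculus for $\Delta_g$ with
remainders bounded on $L^q$. The proof of Marzuola, Metcalfe and Tataru
\cite{MMT}, which covers much rougher coefficients, combines exterior local
smoothing with the parametrix that Tataru \cite{Ta} builds from a time dependent
FBI transform. We need none of these tools for Theorem~\ref{thm1}, and no
estimate on the geodesic flow.

Here is the idea. If $w(t)=e^{it\Delta}w_0$ is a free wave with Schwartz data and
$D=-i\nabla$, then
\begin{equation}\label{idea}
\int e^{i\eta\cdot x}|w(t,x)|^2dx
=\big\langle e^{i\eta\cdot(x+2tD)}w_0,w_0\big\rangle .
\end{equation}
Up to a unimodular factor, the operator on the right is the translation by
$2t\eta$. So \eqref{idea} is $O(\langle t\eta\rangle^{-N})$, and integration in
$\eta$ gives $|w|^2\lesssim t^{-d}$. This argument does not require knowing the
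phase of $w$, which is what a long range perturbation makes hard to compute. It
only uses that a bump has been moved off itself. Along an outgoing ray, the
perturbation changes the displacement $2t\eta$ by a small fraction of its length,
and the conclusion survives. To justify this we need one commutator expansion and
two applications of Gronwall's lemma.

We have not seen this route to variable coefficient dispersive estimates
elsewhere, but its ingredients have a history. The decay of \eqref{idea} is the
phase mixing of kinetic theory (see e.g. \cite{MV}). Measuring the smoothness of
an operator by its commutators with $x$ and $D$ is due to Beals \cite{Be} and
Cordes \cite{Co}. Proposition~\ref{speed} is a maximal velocity bound in the
spirit of \cite{HSS,APSS}, proved with a weight of Combes-Thomas type \cite{CT}.
Replacing a long range perturbation by a time dependent one is classical in
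scattering theory \cite{DG}, and is also a step in \cite{Ta}. From \cite{BT} we
take the splitting into outgoing and incoming waves and the use of the adjoint to
fix the sign of time. The passage from short time estimates to \eqref{est2} and to
Theorem~\ref{thm2} is that of \cite{BGT,ST,BT}. Other commutator proofs of decay,
which go through Sobolev inequalities, are given in \cite{Kl} for wave equations,
in \cite{Wo} for the flat Schr\"odinger equation, and in \cite{RT,OPT} for variable
coefficients and smooth localized data.

Besides elliptic regularity, the proof of Theorem~\ref{thm1} quotes two results.
The first is the theorem of Keel and Tao \cite{KT}: if the operators $Z(t)$,
$t\in\R$, are uniformly bounded on $L^2(\R^d)$ and
$\|Z(t)Z(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}$, then
$\|Z(t)f\|_{L^p(\R;L^q)}\lesssim\|f\|_{L^2}$ for all admissible $(p,q)$. The second
is the Euclidean Littlewood-Paley inequality \cite[Chapter IV]{St}, in the dual form
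\begin{equation}\label{LP}
\Big\|\sum_h\psi(hD)v_h\Big\|_{L^q}\lesssim\Big(\sum_h\|v_h\|_{L^q}^2\Big)^{1/2},
\end{equation}
valid for $\psi\in C_0^\infty(\R^d\setminus\{0\})$ and $2\leq q<\infty$. For
Theorem~\ref{thm2} we also quote, as \cite{BT} does, the local smoothing estimate
\eqref{doi}.

Section~\ref{s2} contains the commutator expansion and the velocity bound.
Section~\ref{s3} reduces matters to a single dyadic frequency. The main argument
is carried out in Section~\ref{s4} for a model equation, and is transferred to the
true equation in Section~\ref{s5}. Sections~\ref{s6} and~\ref{s7} deduce
\eqref{est1} and \eqref{est2}, and Section~\ref{s8} proves Theorem~\ref{thm2}.

{\bf Notation.} We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and for the
operator norm on that space, and $L^p_TX$ for $L^p([-T,T];X)$. Sums over $h$ run
over $h=1,\frac12,\frac14,\dots$ The letter $N$ stands for an arbitrary positive
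integer, on which constants may depend. All cutoff functions are real valued.

\section{Commutator calculus}\label{s2}
By a \emph{linear observable} we mean a self adjoint operator
$A=y\cdot D+\eta\cdot x+c$ with real constant coefficients. Let $\cA$ be the
algebra of bounded operators $B$ for which $e^{iA}Be^{-iA}$ is a $C^\infty$
function of $(y,\eta)$ in operator norm. The operators $e^{iA}$ commute up to
scalars, so these conjugations commute. Hence the derivations $\ad_AB=[A,B]$ of
$\cA$ commute with each other and with the conjugations.

Let $K(s)\in\cA$ be self adjoint, and norm continuous in $s$ together with all its
iterated commutators with $x$ and $D$. Its \emph{propagator} is the unitary
solution of $iU'=KU$, $U(0)={\rm Id}$. It belongs to $\cA$, since solutions of
linear differential equations depend smoothly on parameters.

If $A=(A_1,\dots,A_n)$ are commuting linear observables, $F\in C_0^\infty(\R^n)$,
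$B\in\cA$ and $k\geq1$, then
\begin{multline}\label{exp}
\Big\|[F(A),B]-\sum_{0<|\alpha|<k}\frac1{\alpha!}(\ad_A^\alpha B)\,
(\partial^\alpha F)(A)\Big\|\\
\leq C_{k,n}\max_{|\alpha|=k}\|\ad_A^\alpha B\|\int|\zeta|^k|\widehat F(\zeta)|\,d\zeta .
\end{multline}
To see this, apply Taylor's formula at $\zeta=0$ to the bracket in
$$
F(A)B=(2\pi)^{-n}\int\widehat F(\zeta)
\big(e^{i\zeta\cdot A}Be^{-i\zeta\cdot A}\big)e^{i\zeta\cdot A}\,d\zeta .
$$
The next statement says that an observable with a small total velocity does not
move far. It will be used for three different observables.

\begin{proposition}\label{speed}
Let $U$ be the propagator of $K$, let $A$ be a linear observable and let
$\Lambda\geq1$. Assume that
$$
\int_0^t\|\ad_AK(s)\|\,ds\leq\frac14,\qquad
\int_0^t\|\ad_A^kK(s)\|\,ds\leq C_k\Lambda^{1-k}\quad(k\geq2).
$$
Then, with $C$ depending only on $N$ and the $C_k$,
$$
\|\one_{|A|\geq2}\,U(t)f\|\leq\|\one_{|A|>1}f\|+C\Lambda^{-N}\|f\| .
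$$
\end{proposition}

\begin{proof}
Since $U$ is unitary, we may assume $f=\one_{|A|\leq1}f$. Choose a smooth
$\omega:\R\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $]-2,2[$, with
$|\omega'|\leq2$. Set $\lambda=2N\log\Lambda$ and $F=e^{\lambda\omega}$. Then
$$
1\leq F\leq\Lambda^{2N},\qquad|F'|\leq2\lambda F,\qquad
|F^{(j)}|\lesssim(1+\lambda)^jF .
$$
We apply \eqref{exp} with $k=2N+2$ to $F-e^\lambda$, which is supported in
$[-2,2]$. The integral in \eqref{exp} is $O((1+\lambda)^{k+2}\Lambda^{2N})$. Hence
$E(s)=[F(A),K(s)]F(A)^{-1}$ satisfies
$$
\int_0^t\|E(s)\|\,ds\leq\frac\lambda2+C\sum_{j=2}^{k-1}(1+\lambda)^j\Lambda^{1-j}
+C(1+\lambda)^{k+2}\Lambda^{-1}\leq\frac\lambda2+C .
$$
The function $v=F(A)Uf$ solves $iv'=Kv+Ev$ with $v(0)=f$, and $K$ is self adjoint.
Gronwall's lemma gives $\|v(t)\|\leq Ce^{\lambda/2}\|f\|$. Therefore
$$
\|\one_{|A|\geq2}\,U(t)f\|\leq e^{-\lambda}\|v(t)\|\leq C\Lambda^{-N}\|f\|.\qedhere
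$$
\end{proof}

\section{Frequency localization}\label{s3}
In this section $G$ satisfies \eqref{H}. If $d=1$, the arc length is a
bi-Lipschitz coordinate in which $\Delta_g$ is flat, so both theorems follow from
the Euclidean case. From now on $d\geq2$, and thus $q<\infty$.

Set $P=D\cdot G(x)D$. By elliptic regularity,
\begin{equation}\label{ell}
\|(1+P)v\|\approx\|v\|_{H^2},
\end{equation}
with constants depending only on $d$, $c_0$ and $\|\nabla G\|_{L^\infty}$. By
duality and interpolation, $e^{-itP}$ is uniformly bounded on $H^s$ for
$|s|\leq2$. With $\mu=(\det g)^{1/4}$ we have
\begin{equation}\label{conj}
-\mu\Delta_g\mu^{-1}=P+W,\qquad W=\mu^{-1}\nabla\cdot(G\nabla\mu).
\end{equation}
The functions $\mu^{\pm1}$ and $W$ are bounded with all their derivatives. The
formula
$$
e^{-it(P+W)}f=e^{-itP}f-i\int_0^te^{-i(t-\tau)P}\,We^{-i\tau(P+W)}f\,d\tau
$$
and Minkowski's inequality then show that it is enough to prove
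Theorem~\ref{thm1} with $e^{-itP}$ in place of $e^{it\Delta_g}$.

We shall localize with Fourier multipliers, and compare them with the spectral
projections of $P$ in $L^2$ only.

\begin{lemma}\label{cutoffs}
Let $\varphi,\psi\in C_0^\infty(\R^d\setminus\{0\})$ with $\psi=1$ on
$\supp\varphi$. For $h\in\,]0,1]$,
\begin{equation}\label{comm}
\|[h^2P,\varphi(hD)]v\|\lesssim h\|\psi(hD)v\|+h^2\|v\| .
\end{equation}
If $M$ is a large enough constant and $\Pi_h=\one_{[1/M,M]}(h^2P)$, then
\begin{equation}\label{proj}
\|\varphi(hD)(1-\Pi_h)\|\lesssim h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=h^2P$ and $\Phi=\varphi(hD)$. We have
$Q=\sum_{|\gamma|\leq2}(hD)^\gamma c_\gamma=\sum_{|\gamma|\leq2}c'_\gamma(hD)^\gamma$,
where the functions $c_\gamma$ are bounded with all their derivatives, uniformly
in $h$, and $c_\gamma-c'_\gamma=O(h)$. So \eqref{comm} follows from \eqref{exp} with
$A=hD$, $F=\xi^\gamma\varphi$, $B=c_\gamma$ and $k=2$.

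Let $\Pi$ be $\one_{Q<1/M}$ or $\one_{Q>M}$. Since $\langle Qv,v\rangle\geq
c_0\|hDv\|^2$ and $\varphi$ is supported in an annulus,
$\|Q\Phi\Pi\|\approx\|\Phi\Pi\|$. In the first and the second case respectively,
write
$$
Q\Phi\Pi=(\Phi\Pi)(Q\Pi)+[Q,\Phi]\Pi,\qquad
\Phi\Pi=\big(Q\Phi\Pi-[Q,\Phi]\Pi\big)(Q^{-1}\Pi).
$$
In both cases $\|\Phi\Pi\|\leq CM^{-1}\|\Phi\Pi\|+C\|[Q,\Phi]\Pi\|$. For large $M$,
\eqref{comm} then gives $\|\varphi(hD)\Pi\|\lesssim h\|\psi(hD)\Pi\|+h^2$. The same
argument applied to $\psi$ gives $\|\psi(hD)\Pi\|\lesssim h$, and \eqref{proj}
follows.
\end{proof}

For the rest of the paper we fix a partition
$1=\varphi_0(\xi)+\sum_h\varphi(h\xi)$, with $\varphi_0,\varphi\in C_0^\infty$ and
$\supp\varphi\subset\{2\leq|\xi|\leq8\}$, and a function $\psi$ as in
Lemma~\ref{cutoffs}.

\begin{proposition}\label{sum}
Let $R\geq0$, $T>0$ and let $(p,q)$ be admissible. Then
\begin{equation}\label{sq}
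\|u\|_{L^p_TL^q(|x|\geq2R)}\lesssim\|u\|_{L^\infty_TL^2}
+\Big(\sum_h\|\varphi(hD)u\|^2_{L^p_TL^q(|x|\geq R)}\Big)^{1/2}.
\end{equation}
Moreover, if for some $s\in[0,1]$ one has
$$
\|\varphi(hD)e^{-itP}f\|_{L^p_TL^q(|x|\geq R)}\lesssim h^{-s}\|f\|
$$
for all $h$ and $f$, then $\|e^{-itP}f\|_{L^p_TL^q(|x|\geq2R)}\lesssim\|f\|_{H^s}$.
\end{proposition}

\begin{proof}
With $u_h=\varphi(hD)u$, we have
$$
u=\varphi_0(D)u+\sum_h\psi(hD)\one_{|x|<R}\,u_h+\sum_h\psi(hD)\one_{|x|\geq R}\,u_h .
$$
The first term is $O(\|u(t)\|)$ in $L^q$. The kernel of $\psi(D)$ is a Schwartz
function, so by Young's inequality the terms of the first sum are
$O(h\|u(t)\|)$ in $L^q(|x|\geq2R)$. To the second sum we apply \eqref{LP}, and then
Minkowski's inequality, using $p\geq2$. This proves \eqref{sq}.

Now let $u=e^{-itP}f$, so that $u_h=\varphi(hD)e^{-itP}\Pi_hf+\varphi(hD)(1-\Pi_h)u$.
By Bernstein's inequality and \eqref{proj}, the last term is
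$O(h^{2-2/p}\|f\|)$ in $L^q$. Hence
$$
\|u_h\|_{L^p_TL^q(|x|\geq R)}\lesssim h^{-s}\|\Pi_hf\|+h\|f\| .
$$
Finally $\sum_hh^{-2s}\|\Pi_hf\|^2\lesssim\|(1+P)^{s/2}f\|^2\lesssim\|f\|^2_{H^s}$, by
the spectral theorem and \eqref{ell}.
\end{proof}

\section{Dispersion for a model equation}\label{s4}
In this section $G_0$ is a constant real symmetric matrix with
$c_0\leq G_0\leq c_0^{-1}$, and $P_0=D\cdot G_0D$. Given $L\geq1$ and
$\eps\in\,]0,1]$, we define a length and a size by
$$
\ell(t)=L+t,\qquad\eps(t)=\eps\Big(\frac L{\ell(t)}\Big)^\rho .
$$
The assumption $\rho>0$ enters only through
\begin{equation}\label{int}
\eps(t)\leq\eps,\qquad\int_0^\infty\frac{\eps(t)}{\ell(t)}\,dt=\frac\eps\rho .
\end{equation}
Let $a\in C_0^\infty([0,t_1]\times\R^d)$ take values in the real symmetric
matrices. We assume that $a(t,\cdot)$ is supported in some ball of radius
$\ell(t)$, and that
\begin{equation}\label{a}
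|\partial_x^\alpha a(t,x)|\leq C_\alpha\,\eps(t)\,\ell(t)^{-|\alpha|} .
\end{equation}
Fix $b\in C_0^\infty(\R^d;\R^d)$ and $w_0\in\mathcal S(\R^d)$. The model equation is
\begin{equation}\label{model}
i\partial_tw=H(t)w,\qquad w(0)=w_0,\qquad H(t)=P_0+b(D)\cdot a(t,x)b(D).
\end{equation}
Constants, including the smallness required of $\eps$, may depend on $d$, $c_0$,
$\rho$, $b$, $w_0$ and the $C_\alpha$, and on nothing else. Our aim is the
following bound.

\begin{proposition}\label{disp}
If $\eps$ is small enough, then $\|w(t)\|_{L^\infty}\lesssim t^{-d/2}$ for
$0<t\leq t_1$.
\end{proposition}

Let $X_t=e^{itP_0}xe^{-itP_0}=x+2tG_0D$. Its components are commuting linear
observables. We have $w(t)=e^{-itP_0}U(t)w_0$, where $U$ is the propagator of
$$
V(t)=b(D)\cdot a(t,X_t)b(D).
$$
(The required continuity of $V$ in $t$ holds because $b$ has compact support.) We
measure elements of $\cA$ by means of
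$$
\nabla_t=\big(\ell(t)\ad_{D_1},\dots,\ell(t)\ad_{D_d},\ad_{x_1},\dots,\ad_{x_d}\big),
\qquad\|B\|_{k,t}=\sum_{|\gamma|\leq k}\|\nabla_t^\gamma B\| .
$$
These norms are non decreasing in $t$.

\begin{lemma}\label{egorov}
For all $k\geq0$, $t\in[0,t_1]$ and $B\in\cA$,
\begin{align}
\|V(t)\|_{k,t}&\leq C_k\,\eps(t),\label{V}\\
\|U(t)^*BU(t)\|_{k,0}&\leq C_k\|B\|_{k,t}.\label{Eg}
\end{align}
\end{lemma}

\begin{proof}
We have $\ad_{x_j}b(D)=i(\partial_jb)(D)$ and, for a function $f\in C_0^\infty$,
$$
\ad_{D_j}f(X_t)=-i(\partial_jf)(X_t),\qquad
\ad_{x_j}f(X_t)=2it(G_0\nabla f)_j(X_t).
$$
As $t\leq\ell(t)$, it follows that $\nabla_t^\gamma V(t)$ is a finite sum of
products $b_1(D)f(X_t)b_2(D)$. Here $b_1,b_2$ are derivatives of components of $b$,
while $f$ is supported in the same ball as $a(t,\cdot)$ and obeys bounds of the
form \eqref{a}. This gives \eqref{V}.

By scaling, $\int|\zeta||\widehat f(\zeta)|d\zeta\lesssim\eps(t)/\ell(t)$. Moreover
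$\|[X_t,B]\|\lesssim\|B\|_{1,t}$ and $\|[D,B]\|\lesssim\ell(t)^{-1}\|B\|_{1,t}$.
Commuting $B$ with each of the three factors and using \eqref{exp} with $k=1$, we
obtain
\begin{equation}\label{gain}
\|[\nabla_t^\gamma V(t),B]\|\leq C_\gamma\frac{\eps(t)}{\ell(t)}\|B\|_{1,t}.
\end{equation}

Now fix $t$ and let $B(r)=U(r)U(t)^*BU(t)U(r)^*$. Then $B'=-i[V,B(r)]$, $B(t)=B$
and $B(0)=U(t)^*BU(t)$. For fixed $s\leq t$ and $|\gamma|\leq k$, the Leibniz rule
gives
$$
\partial_r\nabla_s^\gamma B(r)+i[V(r),\nabla_s^\gamma B(r)]
=-i\sum_{0\neq\nu\leq\gamma}\binom\gamma\nu
[\nabla_s^\nu V(r),\nabla_s^{\gamma-\nu}B(r)].
$$
The homogeneous equation is solved by unitary conjugation, which preserves norms.
For $r\geq s$, each term on the right only increases in norm when $\nabla_s$ is
replaced by $\nabla_r$, and \eqref{gain} then applies. Since $|\gamma-\nu|<k$,
integration over $[s,t]$ yields
$$
\|B(s)\|_{k,s}\leq\|B\|_{k,t}+C_k\int_s^t\frac{\eps(r)}{\ell(r)}\|B(r)\|_{k,r}\,dr .
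$$
Gronwall's lemma and \eqref{int} give \eqref{Eg}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{disp}]
Fix $t$. For $\eta\in\R^d$, put
$$
z=2tG_0\eta,\qquad Y=\eta\cdot X_t=\eta\cdot x+z\cdot D ,
$$
and consider the Fourier transform of the density,
$$
I(\eta)=\int e^{i\eta\cdot x}|w(t,x)|^2dx
=\big\langle U(t)^*e^{iY}U(t)w_0,w_0\big\rangle .
$$
We claim that
\begin{equation}\label{mix}
|I(\eta)|\lesssim\langle z\rangle^{-d-1}.
\end{equation}
Since $|z|\approx t|\eta|$, Fourier inversion then gives
$|w(t,x)|^2\lesssim\int\langle t\eta\rangle^{-d-1}d\eta\lesssim t^{-d}$, as required.
As $|I|\leq\|w_0\|^2$, we may assume $|z|\geq1$.

The perturbation changes the observable $Y$ by the self adjoint operator
$$
K=U(t)^*[Y,U(t)]=-i\int_0^tU(s)^*\big(\ad_YV(s)\big)U(s)\,ds .
$$
By \eqref{Eg}, \eqref{V} and \eqref{int},
\begin{equation}\label{K}
\|K\|_{k,0}\leq C_k\int_0^t\Big(|\eta|+\frac{|z|}{\ell(s)}\Big)\eps(s)\,ds
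\leq C_k'\,\eps|z| .
\end{equation}
Differentiating in $\sigma$, we see that
$S(\sigma)=e^{-i\sigma Y}U(t)^*e^{i\sigma Y}U(t)$ is the propagator of
$K_\sigma=-e^{-i\sigma Y}Ke^{i\sigma Y}$. Take $A=A(x)=4\,z\cdot x/|z|^2$. Then
\eqref{K} gives
$$
\|\ad_A^kK_\sigma\|=\|\ad_A^kK\|\leq C_k\,\eps|z|^{1-k},\qquad k\geq1 .
$$
So, for small $\eps$, Proposition~\ref{speed} applies on $0\leq\sigma\leq1$ with
$\Lambda=|z|$. Since $w_0$ is a Schwartz function and $|A(x)|>1$ implies
$|x|>|z|/4$, we get
\begin{equation}\label{slab}
\|\one_{|A|\geq2}\,w_0\|+\|\one_{|A|\geq2}\,S(1)w_0\|\lesssim|z|^{-d-1}.
\end{equation}
On the other hand $I(\eta)=\langle e^{iY}S(1)w_0,w_0\rangle$, and
$|e^{iY}v(x)|=|v(x+z)|$ for every $v$. Thus
$$
|I(\eta)|\leq\int|(S(1)w_0)(x+z)|\,|w_0(x)|\,dx .
$$
Because $A(x+z)=A(x)+4$, every $x$ satisfies $|A(x)|\geq2$ or $|A(x+z)|\geq2$. The
Cauchy-Schwarz inequality and \eqref{slab} now give \eqref{mix}.
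\end{proof}

\section{Dispersion along a free ray}\label{s5}
In this section \eqref{H} is not assumed. We let $P=D\cdot G(x)D$, where $G$ is
any smooth real symmetric matrix function with $c_0\leq G\leq c_0^{-1}$ and
$|\nabla G|\leq C_*$. We keep the notation $G_0$, $L$, $\ell(t)$, $\eps(t)$ of
Section~\ref{s4}. Fix $\xi_0\in\R^d$ and a cutoff
\begin{equation}\label{m}
m\in C_0^\infty(\R^d),\qquad\supp m\subset\Big\{|\xi-\xi_0|\leq\frac{c_0}{32d}\Big\},
\end{equation}
and denote by $\cK(t,x,y)$ the kernel of $m(D)e^{-itP}m(D)$. Taking adjoints gives
\begin{equation}\label{sym}
\cK(-t,x,y)=\overline{\cK(t,y,x)}.
\end{equation}
We show that $\cK$ decays as soon as $G$ is close to $G_0$ in a widening tube
around the straight ray issued from $(y,\xi_0)$.

\begin{proposition}\label{ray}
Let $y\in\R^d$. Assume that, for all $\alpha$ and all $t\in[0,t_1]$,
\begin{equation}\label{tube}
|\partial^\alpha(G(x)-G_0)|\leq C_\alpha\,\eps(t)\,\ell(t)^{-|\alpha|}
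\quad\text{when}\quad|x-y-2tG_0\xi_0|\leq\ell(t).
\end{equation}
If $\eps\leq\eps_0$, then
$$
|\cK(t,x,y)|\leq C\big(t^{-d/2}+tL^{-d-2}\big),\qquad0<t\leq t_1,\quad x\in\R^d .
$$
Here $\eps_0>0$ and $C$ depend only on $d$, $c_0$, $C_*$, $\rho$, $\xi_0$, $m$ and
the $C_\alpha$.
\end{proposition}

\begin{proof}
By translation we may take $y=0$. Let $z_t=2tG_0\xi_0$. Choose
$\theta\in C_0^\infty(\{|x|<1\})$ equal to $1$ for $|x|\leq1/2$, and
$\beta\in C_0^\infty(\R^d)$ equal to $1$ for $|\xi-\xi_0|\leq2d+1$. Write
$\theta_t(x)=\theta((x-z_t)/\ell(t))$, and consider \eqref{model} with
$$
a(t,\cdot)=\theta_t\,(G-G_0),\qquad b(\xi)=\beta(\xi)\xi,\qquad\widehat{w_0}=m .
$$
Then \eqref{a} holds, and $\cK(t,\cdot,0)=m(D)e^{-itP}w_0$.

We first show that $w$ stays where $H(t)$ agrees with $P$:
\begin{equation}\label{loc}
\|\one_{|D-\xi_0|\geq2d}\,w(t)\|+\|\one_{|x-z_t|\geq\ell(t)/4}\,w(t)\|\lesssim L^{-N}.
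\end{equation}
Fix $t$, and let $A$ be a component of $D-\xi_0$ or of $8d(X_t-z_t)/\ell(t)$. It is
enough to bound $\|\one_{|A|\geq2}U(t)w_0\|$ for each such $A$. For $s\leq t$,
$\ad_A$ is a combination of the components of $\nabla_s$ with coefficients
$O(1/\ell(s))$. By \eqref{V} and \eqref{int},
$$
\int_0^t\|\ad_A^kV(s)\|\,ds\leq C_k\int_0^t\frac{\eps(s)}{\ell(s)^k}\,ds
\leq C_k'\,\eps L^{1-k},\qquad k\geq1 .
$$
By Proposition~\ref{speed} with $\Lambda=L$, it remains to check that
$\|\one_{|A|>1}w_0\|\lesssim L^{-N}$. For the components of $D-\xi_0$ this norm
vanishes. For the others, it is at most the $L^2$ norm over
$\{|x-z_t|\geq\ell(t)/(8d)\}$ of the free wave
$$
e^{-itP_0}w_0(x)=(2\pi)^{-d}\int e^{i(x\cdot\xi-t\xi\cdot G_0\xi)}m(\xi)\,d\xi .
$$
In that region, by \eqref{m}, the gradient of the phase has length at least
$|x-z_t|/2$, and its Hessian is $O(t)=O(|x-z_t|)$. Integration by parts bounds the
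integral by $C|x-z_t|^{-N-d}$, and \eqref{loc} follows.

Next, write
\begin{multline*}
P-H(t)=D\cdot(G-G_0)D\,(1-\beta(D))\\
+D\cdot(G-G_0)(1-\theta_t)b(D)+D\cdot(1-\beta(D))\,a(t,x)b(D).
\end{multline*}
Each of the three terms, applied to $w(t)$, is $O(L^{-N})$ in $H^{-2}$. For the
first, use the frequency bound in \eqref{loc} and the boundedness of $G-G_0$ on
$H^{-1}$. For the second, use the spatial bound: $b(D)$ is a convolution with a
Schwartz function, and $1-\theta_t$ vanishes within distance $L/4$ of
$\{|x-z_t|\leq\ell(t)/4\}$. For the third, use the frequency bound again:
$1-\beta$ vanishes within distance $1$ of $\{|\xi-\xi_0|\leq2d\}$, and
$\int_{|\zeta|\geq1}|\widehat a(t,\zeta)|d\zeta\lesssim L^{-N}$ by \eqref{a} and
scaling.

By \eqref{ell}, $e^{-itP}$ is uniformly bounded on $H^{-2}$. Duhamel's formula
therefore gives
$$
\|e^{-itP}w_0-w(t)\|_{H^{-2}}\lesssim tL^{-N}.
$$
The operator $m(D)$ maps both $H^{-2}$ and $L^\infty$ boundedly into $L^\infty$. We
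conclude by taking $N=d+2$ and applying Proposition~\ref{disp}.
\end{proof}

\section{The estimate far from the origin}\label{s6}
We return to a metric satisfying \eqref{H}. By Proposition~\ref{sum} with $s=0$,
the next statement implies \eqref{est1}, with radius $2R$.

\begin{proposition}\label{ext}
There is $R>0$ such that, for all $T>0$ and all admissible $(p,q)$,
$$
\|\varphi(hD)e^{-itP}f\|_{L^p_TL^q(|x|\geq R)}\lesssim\|f\|,\qquad h\in\,]0,1].
$$
\end{proposition}

\begin{proof}
By a finite partition of unity, we may replace $\varphi$ by a function $m$
satisfying \eqref{m} with $|\xi_0|\geq2$. By \eqref{adm}, the estimate is invariant
under the change of variables $(t,x)\mapsto(h^2t,hx)$. It becomes a bound for
$m(D)e^{-itP_h}f$ on $\{|t|\leq Th^{-2},\ |x|\geq R/h\}$, where
$$
P_h=D\cdot G(hx)D .
$$
The matrices $G(hx)$ satisfy the standing assumptions of Section~\ref{s5}
uniformly in $h$. Let $\cK$ be the corresponding kernel. Take $R\geq4$ and set
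$$
L=\frac R{4h},\qquad\eps=\Big(\frac R4\Big)^{-\rho},\qquad
E_\pm=\{x:\ |x|\geq4L,\ \pm x\cdot\xi_0\geq0\}.
$$
If $y\in E_+$ and $t\geq0$, then $|y+2t\xi_0|^2\geq16L^2+16t^2\geq8\ell(t)^2$. Hence
$|x-y-2t\xi_0|\leq\ell(t)$ implies $|x|\geq\ell(t)$, and for such $x$ assumption
\eqref{H} gives
$$
|\partial_x^\alpha(G(hx)-{\rm Id})|\leq C_\alpha(h\ell(t))^{-\rho}\ell(t)^{-|\alpha|}
=C_\alpha\,\eps(t)\,\ell(t)^{-|\alpha|}.
$$
This is \eqref{tube} with $G_0={\rm Id}$. We fix $R$ so large that
$\eps\leq\eps_0$; this choice does not involve $h$, $T$ or $(p,q)$. For
$0<t\leq2Th^{-2}\leq2TL^2$ we have $tL^{-d-2}\leq C_Tt^{-d/2}$. So
Proposition~\ref{ray}, together with \eqref{sym} for negative times, gives
$$
|\cK(t,x,y)|\lesssim|t|^{-d/2},\qquad x,y\in E_+,\quad0<|t|\leq2Th^{-2}.
$$
The same bound holds for $x,y\in E_-$, after increasing $R$ if necessary. Indeed
$P_h$ has real coefficients, so complex conjugation of $\cK$ changes $t$ into $-t$
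and $m(\xi)$ into $m(-\xi)$, hence $\xi_0$ into $-\xi_0$. We finish by applying the
Keel-Tao theorem to the two families
$$
Z_\pm(t)=\one_{|t|\leq Th^{-2}}\,\one_{E_\pm}\,m(D)e^{-itP_h}.\qedhere
$$
\end{proof}

\section{Short time intervals and the estimate with loss}\label{s7}
Proposition~\ref{ray} also contains the semi-classical estimate of \cite{ST,BGT}:
it suffices to freeze the coefficients.

\begin{proposition}\label{short}
Let $\phi\in C_0^\infty(\R^d)$ and let $(p,q)$ be admissible. For all $h\in\,]0,1]$
and all intervals $J$ of length $h$,
$$
\|\phi(hD)e^{-itP}f\|_{L^p(J;L^q(\R^d))}\lesssim\|f\| .
$$
\end{proposition}

\begin{proof}
As before, we replace $\phi$ by a function $m$ satisfying \eqref{m} and rescale.
Let $\eps>0$ be a small constant. For $h>\eps$ the estimate follows from
Bernstein's inequality. For $h\leq\eps$ and $y\in\R^d$, take
$$
G_0=G(hy),\qquad L=t_1=\eps/h\geq1 .
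$$
On $[0,t_1]$ we have $\ell(t)\approx L$ and $\eps(t)\approx\eps$, and the tube lies
in $\{|x-y|\leq CL\}$. There,
$$
|G(hx)-G_0|\lesssim hL=\eps,\qquad
|\partial_x^\alpha(G(hx))|\lesssim h^{|\alpha|}\leq\eps L^{-|\alpha|}\quad(\alpha\neq0).
$$
So \eqref{tube} holds with constants independent of $\eps$, $h$ and $y$, and we may
fix $\eps\leq\eps_0$. Proposition~\ref{ray} and \eqref{sym} give
$|\cK(t,x,y)|\lesssim|t|^{-d/2}$ for all $x,y$ and $0<|t|\leq\eps/h$. After scaling
back, the Keel-Tao theorem gives the estimate on every interval of length
$\eps h$. A bounded number of these cover $J$.
\end{proof}

Covering $[-T,T]$ by $O(1/h)$ intervals of length $h$, we obtain
$$
\|\varphi(hD)e^{-itP}f\|_{L^p_TL^q}\lesssim h^{-1/p}\|f\| .
$$
Proposition~\ref{sum}, with $R=0$ and $s=1/p$, now gives \eqref{est2}, in fact on
all of $\R^d$. Theorem~\ref{thm1} is proved.

\section{Non trapping metrics}\label{s8}
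In this section $g$ satisfies \eqref{H} and is non trapping. The local smoothing
estimate of Doi \cite{Doi1,Doi2} (see also \cite{MMT}) then states that, for all
$\chi\in C_0^\infty(\R^d)$ and $T>0$,
\begin{equation}\label{doi}
\|\chi e^{it\Delta_g}f\|_{L^2_TH^{1/2}}\lesssim\|f\| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We may take $T$ to be an integer. Let $u=\mu e^{it\Delta_g}f$, and let
$\chi\in C_0^\infty$ be equal to $1$ on the ball of Theorem~\ref{thm1}. In view of
\eqref{est1}, we only have to estimate $v=\chi u$. By \eqref{conj},
$$
(i\partial_t-P)v=F,\qquad F=\chi Wu-[P,\chi]u ,
$$
and \eqref{doi}, used with a larger cutoff, gives
$\|v\|_{L^2_TH^{1/2}}+\|F\|_{L^2_TH^{-1/2}}\lesssim\|f\|$. The function
$v_h=\varphi(hD)v=\psi(hD)v_h$ solves
$$
(i\partial_t-P)v_h=F_h,\qquad F_h=\varphi(hD)F-[P,\varphi(hD)]v .
$$
Split $[-T,T]$ into intervals $J$ of length $h$. Duhamel's formula and
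Proposition~\ref{short}, with $\phi=\psi$, give for every $s\in J$
$$
\|v_h\|^2_{L^p(J;L^q)}\lesssim\|v_h(s)\|^2+h\|F_h\|^2_{L^2(J;L^2)} .
$$
We average over $s\in J$ and sum over $J$, using $p\geq2$. With \eqref{comm}, this
yields
$$
\|v_h\|^2_{L^p_TL^q}\lesssim h^{-1}\|\psi(hD)v\|^2_{L^2_TL^2}
+h\|\varphi(hD)F\|^2_{L^2_TL^2}+h\|v\|^2_{L^2_TL^2}.
$$
By Plancherel's theorem, the sum over $h$ of the right hand side is at most
$C\|v\|^2_{L^2_TH^{1/2}}+C\|F\|^2_{L^2_TH^{-1/2}}\lesssim\|f\|^2$. Inequality
\eqref{sq} with $R=0$ ends the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{APSS} J. Arbunich, F. Pusateri, I. M. Sigal, A. Soffer,
\emph{Maximal speed of quantum propagation}, arXiv:2011.04570.

\bibitem{Be} R. Beals,
\emph{Characterization of pseudodifferential operators and applications},
Duke Math. J. 44 (1977), 45--57.

\bibitem{BT} J.-M. Bouclet, N. Tzvetkov,
\emph{Strichartz estimates for long range perturbations},
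Amer. J. Math. 129 (2007), 1565--1609; arXiv:math/0509489.

\bibitem{BGT} N. Burq, P. G\'erard, N. Tzvetkov,
\emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact
manifolds}, Amer. J. Math. 126 (2004), 569--605.

\bibitem{CT} J.-M. Combes, L. Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger
operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{Co} H. O. Cordes,
\emph{On pseudodifferential operators and smoothness of special Lie-group
representations}, Manuscripta Math. 28 (1979), 51--69.

\bibitem{DG} J. Derezi\'nski, C. G\'erard,
\emph{Scattering theory of classical and quantum $N$-particle systems},
Springer, 1997.

\bibitem{Doi1} S. Doi,
\emph{Smoothing effects of Schr\"odinger evolution groups on Riemannian manifolds},
Duke Math. J. 82 (1996), 679--706.

\bibitem{Doi2} S. Doi,
\emph{Smoothing effects for Schr\"odinger evolution equation and global behavior of
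geodesic flow}, Math. Ann. 318 (2000), 355--389.

\bibitem{HTW} A. Hassell, T. Tao, J. Wunsch,
\emph{Sharp Strichartz estimates on nontrapping asymptotically conic manifolds},
Amer. J. Math. 128 (2006), 963--1024.

\bibitem{HSS} W. Hunziker, I. M. Sigal, A. Soffer,
\emph{Minimal escape velocities},
Comm. Partial Differential Equations 24 (1999), 2279--2295.

\bibitem{KT} M. Keel, T. Tao,
\emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{Kl} S. Klainerman,
\emph{A commuting vectorfields approach to Strichartz-type inequalities and
applications to quasi-linear wave equations},
Internat. Math. Res. Notices (2001), 221--274.

\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru,
\emph{Strichartz estimates and local smoothing estimates for asymptotically flat
Schr\"odinger equations}, J. Funct. Anal. 255 (2008), 1497--1553.

\bibitem{Mi} H. Mizutani,
\emph{Strichartz estimates for Schr\"odinger equations with variable coefficients
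and unbounded potentials}, arXiv:1202.5201.

\bibitem{MV} C. Mouhot, C. Villani,
\emph{On Landau damping}, Acta Math. 207 (2011), 29--201.

\bibitem{OPT} S.-J. Oh, F. Pasqualotto, N. Tang,
\emph{The good commutator approach to global asymptotics for the Schr\"odinger
equation with variable coefficients}, arXiv:2608.00268.

\bibitem{RZ} L. Robbiano, C. Zuily,
\emph{Strichartz estimates for Schr\"odinger equations with variable coefficients},
M\'em. Soc. Math. Fr. 101--102 (2005).

\bibitem{RT} I. Rodnianski, T. Tao,
\emph{Effective limiting absorption principles, and applications},
Comm. Math. Phys. 333 (2015), 1--95.

\bibitem{ST} G. Staffilani, D. Tataru,
\emph{Strichartz estimates for a Schr\"odinger operator with nonsmooth
coefficients}, Comm. Partial Differential Equations 27 (2002), 1337--1372.

\bibitem{St} E. M. Stein,
\emph{Singular integrals and differentiability properties of functions},
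Princeton University Press, 1970.

\bibitem{Ta} D. Tataru,
\emph{Parametrices and dispersive estimates for Schr\"odinger operators with
variable coefficients}, Amer. J. Math. 130 (2008), 571--634.

\bibitem{Wo} W. W. Y. Wong,
\emph{A commuting-vector-field approach to some dispersive estimates},
arXiv:1701.01460.
\end{thebibliography}
\end{document}
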